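\documentclass[twoside]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\nb}{\bar{\nabla}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Asymptotic Hodge Theory by Integration by Parts}
\author{Claude}
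\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be a smooth Hermitian vector bundle over a smooth projective variety $M$ of dimension $m$, and let $A$ be a unitary connection on $E$. A \emph{polarization} of $M$ is a holomorphic line bundle $L$ with a metric $h$ for which $\omega=iF^L$ is a K\"ahler form. Given a polarization, consider the operator
\[D=\db+\db^*\quad\text{on}\quad\Omega^{0,*}(M,E\otimes L^k).\]
(Unitarity is no restriction, since $D$ involves only the $(0,1)$ part of $A$.) Write $\Pi$ for the orthogonal projection onto $\ker D$, and $P_j$ for the projection onto forms of degree $j$. If $F_A^{0,2}=0$, then $\ker D$ lies in degree zero for large $k$. Charbonneau and Stern \cite{CS} filter smooth bundles according to how far $\ker D$ spreads into higher degrees.

\begin{definition}[\cite{CS}]
For a given polarization, $A$ is \emph{$S_V^q$ compatible} if $P_{2j}\Pi=0$ for all $j>q$ and all large $k$. It is \emph{$S^q_{V,l}$ compatible} if
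\[\Tr P_{2q+2}\Pi=O(k^{m-2q-2-l}).\]
A bundle belongs to $S^q_V$ (respectively $S^q_{V,l}$) if it has such a connection for some polarization. It belongs to $IS^q_V$ (respectively $IS^q_{V,l}$) if one connection serves for all polarizations.
\end{definition}

Thus $S_V^q\subset S^q_{V,l}$ and $IS_V^q\subset IS^q_{V,l}$ for every $l$. Let $S_H^aH^d=\bigoplus_{j\geq a}H^{j,d-j}(M)$ be the Hodge filtration. The purpose of this note is to give short proofs of the results of \cite{CS} that compare these filtrations. The principal one is the following. (See Proposition \ref{final}.)

\begin{theorem}\label{thmA}
If $E\in IS^1_{V,3}$, and in particular if $E\in IS^1_V$, then
\[\ch_p(E)\in(S_H^{p-1}\cap\bar S_H^{p-1})H^{2p}(M,\IQ)\quad\text{for all }p<7.\]
\end{theorem}

The next result allows any $q$ and needs only one polarization. (See Corollary \ref{easy}.)

\begin{theorem}\label{thmB}
If $E\in S^q_{V,1}$, and in particular if $E\in S^q_V$, then
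\[\ch_p(E)\in(S_H^{p-q}\cap\bar S_H^{p-q})H^{2p}(M,\IQ)\]
for all $p<q+3$. If $E$ has rank one, this holds for all $p$.
\end{theorem}

Along the way we recover the asymptotic formula of \cite{CS} for $\Tr P_{2j}\Pi$, with the same error term, and the stability of $S^q_{V,1}$ under holomorphic pullback. (See Proposition \ref{trace} and Corollary \ref{nil}.)

Charbonneau and Stern prove these theorems by constructing an approximate heat kernel for $D^2$ and computing several orders of its expansion in geodesic coordinates. Puchol and Zhu \cite{PZ} later obtained a pointwise version of the trace formula, and two further coefficients, from the Bergman kernel expansion of Dai, Liu and Ma \cite{DLM} and the calculus of rescaled operators in \cite{MM}.

We expand no kernel. Sorted by degree, the equation $D^2s=0$ is a three-term recursion for the components of $s$. Pairing it with test sections built from $P_0s$ and integrating by parts expresses each quantity we need through $P_0s$. It then suffices to know that the sections $P_0s$ are evenly distributed to leading order, and one Gaussian section proves this. For Theorem \ref{thmA} the outcome is a single curvature identity. Its metric variation gives $F_A^{0,2}\wedge\p_AF_A^{0,2}=0$, and the remaining relations follow by differentiation. The intermediate study of $S^q_{V,2}$ and $IS^1_{V,2}$ in \cite{CS} is not needed. Besides basic K\"ahler geometry and Hodge theory, we use only the index theorem and the standard interior elliptic estimate.

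Several ingredients are borrowed. The spectral gap argument is that of Ma and Marinescu \cite{MM02}. Lemma \ref{size} iterates, in a stronger norm, an argument of Borthwick and Uribe \cite[Theorem 2.3]{BU}. Lemma \ref{equi} is a weak consequence of \cite{DLM}. We prove it directly, combining Tian's peak sections \cite{Ti} with the observation, used by Berman \cite{Be}, that a one-sided bound and a dimension count give convergence in $L^1$. The idea of varying $h$, the expansion of Chern forms into words, and the primitive used for $p=6$ are from \cite{CS}.

\section{Estimating $\ker D$}

Fix a polarization, with K\"ahler metric $g$. We call an object \emph{fixed} if it does not depend on $k$. Throughout, $k$ is large, and all constants, named or implied, are fixed. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2$. For bundle maps, $\ip{\chi}{\psi}=\int_M\tr\psi^*\chi$. We abbreviate
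\[\phi=F_A^{0,2},\]
use the same letter for left exterior multiplication by this form, and often omit wedges.

\subsection{The Weitzenb\"ock Formula}

Let $W$ be the tensor product of $E$ with a tensor bundle of $M$. On sections of $W\otimes L^k$, let $\nb$ be the $(0,1)$ part of the covariant derivative. Set
\[N=\nb^*\nb,\qquad \ip{v}{v'}_1=\ip{v}{v'}+\ip{\nb v}{\nb v'}=\ip{(1+N)v}{v'}.\]
By the Leibniz rule, a fixed smooth bundle map is bounded in the norm $\|\cdot\|_1$, uniformly in $k$.

In a unitary frame $\{Z_a\}$ of $T^{1,0}M$, we have $N=-\sum_a\nabla_a\nabla_{\bar a}$, and second covariant derivatives satisfy
\begin{equation}\label{comm}
\nabla_a\nabla_{\bar b}-\nabla_{\bar b}\nabla_a=k\delta_{ab}+F^W_{a\bar b},
\end{equation}
where the curvature $F^W$ is fixed. Let $\iota_{\bar a}$ be contraction with $\bar Z_a$, and let $\varepsilon_{\bar a}$ be its adjoint. Then $\db=\sum\varepsilon_{\bar a}\nabla_{\bar a}$, $\db^*=-\sum\iota_{\bar a}\nabla_a$, and $\db^2=\phi$. Hence, on $(0,d)$ forms,
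\begin{equation}\label{weitz}
D^2=N+dk+\cR+\phi+\phi^*,\qquad \cR=\sum_{a,b}\varepsilon_{\bar b}\iota_{\bar a}(F_A+R)_{a\bar b}.
\end{equation}
Here $R$ is the curvature of $\Lambda^{0,*}$. The fixed endomorphism $\cR$ preserves degree and vanishes in degree zero.

By (\ref{weitz}), $D^2\geq k-C$ on odd forms. Since $D$ interchanges the even and odd parts of each nonzero eigenspace of $D^2$, it follows that
\begin{equation}\label{gap}
\|Dv\|^2\geq(k-C)\|v\|^2\quad\text{for }v\perp\ker D.
\end{equation}
Moreover $\ker D$ consists of even forms, so the Atiyah--Singer index theorem gives
\begin{equation}\label{index}
\dim\ker D=\int_M\mathrm{Td}(M)\ch(E)e^{k\omega/2\pi}=\Bigl(\frac{k}{2\pi}\Bigr)^m\rk(E)\Vol(M)+O(k^{m-1}).
\end{equation}

\subsection{The Recursion}

For $s\in\ker D$ with $\|s\|=1$, set
\[u_j=k^jP_{2j}s.\]
All estimates below are uniform in $s$. The symbol $\sum_s$ denotes a sum over an orthonormal basis of $\ker D$, which has $O(k^m)$ terms. For $j\geq1$, the component of degree $2j$ of $D^2s=0$ reads
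\begin{equation}\label{rec}
2j\,u_j+\phi u_{j-1}=-k^{-1}(N+\cR)u_j-k^{-2}\phi^*u_{j+1}.
\end{equation}

\begin{lemma}\label{size}
For all $j$ we have $\|u_j\|_1=O(1)$ and $\|Nu_j\|=O(k^{1/2})$. Also $\|\nb u_0\|=O(k^{-1/2})$.
\end{lemma}

\begin{proof}
From $\ip{D^2s}{s}=0$ and (\ref{weitz}) we get $\|s\|_1=O(1)$. Let $v_j=\sum_{i\geq j}P_{2i}s$. Note that $\ip{Nv_j}{v_j}_1\geq\|Nv_j\|^2$, and that $\cR+\phi+\phi^*$ raises degree by at most two. For $j\geq1$, the equation $\ip{D^2s}{v_j}_1=0$ therefore gives
\[\|Nv_j\|^2+2jk\|v_j\|_1^2\leq C\|v_{j-1}\|_1\|v_j\|_1.\]
By induction $\|v_j\|_1=O(k^{-j})$, and then $\|Nv_j\|=O(k^{1/2-j})$. In degree zero, $D^2s=0$ says that $Nu_0=-k^{-1}\phi^*u_1$. Thus $\|Nu_0\|$ and $\|\nb u_0\|^2=\ip{Nu_0}{u_0}$ are both $O(k^{-1})$.
\end{proof}

Now pair (\ref{rec}) with any section $v$ and integrate the term containing $N$ by parts. The lemma yields
\begin{equation}\label{weak}
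\ip{u_j}{v}=-\frac1{2j}\ip{u_{j-1}}{\phi^*v}+O(k^{-1}\|v\|_1),\qquad j\geq1.
\end{equation}

\subsection{Degree Zero}

\begin{lemma}\label{equi}
For fixed bundle maps $\chi,\psi\colon E\to W$,
\[\sum_s\ip{\chi u_0}{\psi u_0}=\Bigl(\frac k{2\pi}\Bigr)^m\ip{\chi}{\psi}+O(k^{m-1}).\]
\end{lemma}

\begin{proof}
The left side is $\int_M\tr(\psi^*\chi B)$, where $B(x)=\sum_su_0(x)\otimes u_0(x)^*\in\End E_x$. It suffices to prove the pointwise bound
\begin{equation}\label{lower}
B\geq(k/2\pi)^m(1-C/k)I.
\end{equation}
Indeed, the difference of the two sides is then a nonnegative endomorphism. Its $L^1$ norm is $O(k^{m-1})$, by (\ref{index}) and the inequality $\int_M\tr B\leq\dim\ker D$.

Given $x\in M$, take K\"ahler normal coordinates $z$ centered at $x$, and a holomorphic frame $\ell$ of $L$ with $-\log|\ell|^2=|z|^2+O(|z|^4)$. Extend a given unit vector $e\in E_x$ to a section with $\nabla e(x)=0$, supported in a small fixed ball on which $|\ell|^2\leq\exp(-|z|^2/2)$. By compactness these choices can be made with bounds uniform in $x$ and $e$.

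Put $\sigma=e\otimes\ell^k$. Then $|D\sigma|=|\db_Ae|\,|\ell|^k\leq C|z|\exp(-k|z|^2/4)$. Also $|e|^2=1+O(|z|^2)$, and the volume form is $2^m(1+O(|z|^2))$ times Lebesgue measure. Consequently
\[\|\sigma\|^2=(2\pi/k)^m\bigl(1+O(k^{-1})\bigr),\qquad \sup|D\sigma|=O(k^{-1/2}),\qquad\|D\sigma\|=O(k^{-(m+1)/2}).\]
The section $\tau=\sigma-\Pi\sigma$ satisfies $D\tau=D\sigma$, so $\|\tau\|=O(k^{-m/2-1})$ by (\ref{gap}).

For a first order elliptic operator $Q$ on the unit ball, the interior $L^p$ estimates and the Sobolev embedding give $|f(0)|\leq C(\|f\|_{L^2}+\sup|Qf|)$. The constant depends only on the ellipticity constant and on $C^1$ bounds for the coefficients. Apply this to $Q=k^{-1/2}D$, written in the frame $\ell^k$ and the coordinates $y=k^{1/2}z$. On $|y|\leq1$ this operator is uniformly elliptic with coefficients uniformly bounded in $C^1$, and $|\ell^k|$ is bounded above and below. Hence
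\[|\tau(x)|\leq C\bigl(k^{m/2}\|\tau\|+k^{-1/2}\sup|D\tau|\bigr)=O(k^{-1}).\]
Expand $\Pi\sigma$ in the orthonormal basis and apply the Cauchy--Schwarz inequality. With $(\cdot,\cdot)$ the fiber inner product, we obtain
\[1-C/k\leq\bigl|(\Pi\sigma(x),\sigma(x))\bigr|^2\leq\|\sigma\|^2\,(B(x)e,e).\]
This proves (\ref{lower}).
\end{proof}

\section{Leading Asymptotics}\label{leading}

\begin{proposition}\label{trace}
For every $j\geq0$,\footnote{The constant agrees with the one computed in \cite[Section 4]{CS}. Formula (1.3) of the arXiv version has $2^{m-2j}$ in place of $2^{m+2j}$.}
\[\Tr P_{2j}\Pi=\frac{k^{m-2j}}{2^{m+2j}\pi^m(j!)^2}\|\phi^j\|^2+O(k^{m-2j-1}).\]
\end{proposition}

\begin{proof}
Let $c_j=(-1/2)^j/j!$. Iterating (\ref{weak}) gives $\ip{u_j}{v}=c_j\ip{\phi^ju_0}{v}+O(k^{-1}\|v\|_1)$. Taking first $v=u_j$ and then $v=\phi^ju_0$, we find
\[\|u_j\|^2=c_j^2\|\phi^ju_0\|^2+O(k^{-1}).\]
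Since $\Tr P_{2j}\Pi=k^{-2j}\sum_s\|u_j\|^2$, Lemma \ref{equi} finishes the proof.
\end{proof}

\begin{corollary}\label{nil}
The connection $A$ is $S^q_{V,1}$ compatible if and only if $\phi^{q+1}=0$. In particular, $S^q_{V,1}=IS^q_{V,1}$, and this class is preserved by pullback under holomorphic maps of smooth projective varieties.
\end{corollary}

To pass to Chern characters, split the curvature into its parts of type $(0,2)$, $(1,1)$ and $(2,0)$:
\[F_A=\phi+\theta+\zeta.\]
Then $\tr F_A^p$ is the sum of the traces of all words of length $p$ in these letters. The trace of a word is invariant under cyclic rotation. We say that a form of type $(a,b)$ has \emph{weight} $a$. A word in which $\phi$ occurs $n$ times has weight at least $p-n$.

By Hodge theory, a closed form with no component of weight less than $a$ represents a class in $S_H^a$. If the class is real, as $\ch_p(E)$ is, then it also lies in $\bar S_H^a$.

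\begin{corollary}\label{easy}
Let $E\in S^q_{V,1}$. If $p<q+3$ or $\rk E=1$, then $\ch_p(E)\in(S_H^{p-q}\cap\bar S_H^{p-q})H^{2p}(M,\IQ)$.
\end{corollary}

\begin{proof}
Choose $A$ with $\phi^{q+1}=0$. A word of weight less than $p-q$ contains $\phi$ at least $q+1$ times. If $\rk E=1$, the letters commute and the word vanishes. If $p\leq q+2$, the word has at most one other letter, so some rotation of it contains $\phi^{q+1}$ and its trace vanishes.
\end{proof}

\section{The Next Order}

By (\ref{weak}), $u_1$ behaves weakly like $-\frac12\phi u_0$. For $\nb u_1$ the factor is $-\frac13$ instead, because commuting $\nb$ past $N$ produces one more $k$.

\begin{lemma}\label{third}
For every section $\beta$ of $\Lambda^{0,1}\otimes\Lambda^{0,2}\otimes E\otimes L^k$,
\[\ip{\nb u_1}{\beta}=-\tfrac13\ip{(\nb\phi)u_0}{\beta}+O(k^{-1/2}\|\beta\|_1).\]
\end{lemma}

\begin{proof}
Put $\alpha=\nb u_1$, so that $\|\alpha\|=O(1)$. By (\ref{comm}) and integration by parts,
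\[\ip{Nu_1}{\nb^*\beta}=-\sum_{a,b}\ip{\nabla_{\bar b}\nabla_a\alpha_{\bar a}}{\beta_{\bar b}}
=k\ip{\alpha}{\beta}+\sum_{a,b}\ip{\nabla_{\bar b}\alpha_{\bar a}}{\nabla_{\bar a}\beta_{\bar b}}+O(\|\beta\|).\]
Since $L$ is holomorphic, $\nabla_{\bar b}\alpha_{\bar a}-\nabla_{\bar a}\alpha_{\bar b}$ is a fixed curvature term applied to $u_1$. Therefore
\begin{equation}\label{shift}
\ip{Nu_1}{\nb^*\beta}=k\ip{\alpha}{\beta}+\ip{\nb\alpha}{\nb\beta}+O(\|\beta\|_1).
\end{equation}
The case $\beta=\alpha$ gives $\|\nb\alpha\|^2\leq\|Nu_1\|^2+C(1+\|\nb\alpha\|)$, so $\|\nb\alpha\|=O(k^{1/2})$ by Lemma \ref{size}. Now pair the case $j=1$ of (\ref{rec}) with $\nb^*\beta$. Using (\ref{shift}) and Lemma \ref{size}, we get
\[2\ip{\alpha}{\beta}+\ip{\nb(\phi u_0)}{\beta}=-\ip{\alpha}{\beta}+O(k^{-1/2}\|\beta\|_1).\]
Finally, $\|\nb(\phi u_0)-(\nb\phi)u_0\|\leq C\|\nb u_0\|=O(k^{-1/2})$.
\end{proof}

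In the next statement, $\phi$ is differentiated as a section of $\Lambda^{0,2}\otimes\End E$, and $\cR\phi$ is the composite of $\phi\colon E\to\Lambda^{0,2}\otimes E$ with $\cR$.

\begin{proposition}\label{constraint}
If $A$ is $S^1_{V,3}$ compatible for the given polarization, then $\phi^2=0$ and
\begin{equation}\label{key}
\phi\wedge\bigl(2\,\nb^*\nb\phi+3\,\cR\phi\bigr)=0.
\end{equation}
\end{proposition}

\begin{proof}
Corollary \ref{nil} gives $\phi^2=0$. Let $\psi\colon E\to\Lambda^{0,4}\otimes E$ be a fixed smooth bundle map, and put $\chi=\phi^*\psi$. We evaluate
\[T(s)=2k\ip{\phi u_1}{\psi u_0}=2k\ip{u_1}{\chi u_0}\]
in two ways.

First pair the case $j=2$ of (\ref{rec}) with $\psi u_0$. Since $\|\nb u_2\|^2\leq\|u_2\|\,\|Nu_2\|\leq C(k\|u_2\|)k^{-1/2}$, we find
\[|T(s)|\leq C\bigl(k\|u_2\|+\|\nb u_2\|+k^{-1}\bigr)\leq C'\bigl(k\|u_2\|+k^{-1/2}\bigr).\]
By hypothesis, $\sum_s(k\|u_2\|)^2=k^6\Tr P_4\Pi=O(k^{m-1})$. The Cauchy--Schwarz inequality gives
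\begin{equation}\label{small}
\sum_sT(s)=O(k^{m-1/2}).
\end{equation}

Next pair the case $j=1$ of (\ref{rec}) with $\chi u_0$. The term $\ip{\phi u_0}{\chi u_0}=\ip{\phi^2u_0}{\psi u_0}$ vanishes. As $\|\nb u_0\|=O(k^{-1/2})$, we are left with
\begin{align*}
T(s)&=-\ip{\nb u_1}{(\nb\chi)u_0}-\ip{u_1}{\cR^*\chi u_0}+O(k^{-1/2})\\
&=\tfrac13\ip{(\nb\phi)u_0}{(\nb\chi)u_0}+\tfrac12\ip{\cR\phi u_0}{\chi u_0}+O(k^{-1/2}),
\end{align*}
where the second line uses Lemma \ref{third} and (\ref{weak}). Sum over $s$ by Lemma \ref{equi} and compare with (\ref{small}). The coefficient of $k^m$ must vanish:
\[0=\tfrac13\ip{\nb\phi}{\nb\chi}+\tfrac12\ip{\cR\phi}{\chi}=\tfrac16\ip{\phi\wedge(2\nb^*\nb\phi+3\cR\phi)}{\psi}.\]
Since $\psi$ was arbitrary, (\ref{key}) follows.
\end{proof}

\section{Varying the Polarization}

For a real function $H$ and small $t$, the pair $(L,e^{-tH}h)$ is again a polarization. In holomorphic coordinates its metric is $g_{a\bar b}+t\,\p_a\p_{\bar b}H$. We choose $H$ so that, to first order in $t$, the Christoffel symbols at a point move while the metric and curvature there do not.

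\begin{proposition}\label{vary}
If $A$ is $S^1_{V,3}$ compatible for every polarization, then $\phi\wedge\p_A\phi=0$.
\end{proposition}

\begin{proof}
Indices now refer to holomorphic coordinates. In the frame $\{d\bar z^I\}$ of $\Lambda^{0,*}$, the Levi--Civita connection is
\[\nabla_a=\p_a,\qquad\nabla_{\bar b}=\p_{\bar b}+\Gamma_{\bar b},\qquad
\Gamma_{\bar b}=-\sum_{\lambda,\mu,\nu}g^{\lambda\bar\nu}(\p_{\bar b}g_{\lambda\bar\mu})\,d\bar z^\mu\wedge\iota_{\bar\nu}.\]
Thus $R_{a\bar b}=\p_a\Gamma_{\bar b}$, and $\nabla_X\phi$ is independent of the metric when $X$ has type $(1,0)$.

Let $x\in M$ and let $X\in T_x^{1,0}M$ be a unit vector. Choose coordinates centered at $x$ with $\p_1=X$ at $x$ and $g_{a\bar b}=\delta_{ab}+O(|z|^2)$. Fix an index $c$, and take $H=\operatorname{Re}\bigl(z^c(\bar z^1)^2\bigr)$ near $x$. Writing a dot for the derivative at $t=0$, we have
\[\dot g=O(|z|),\qquad\dot\Gamma_{\bar b}=-\delta_{b1}\,d\bar z^1\wedge\iota_{\bar c}+O(|z|^2).\]
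Hence $\dot g$ and $\dot R$ vanish at $x$, and so does $\dot\cR$. The derivative of $\nb^*\nb\phi=-\sum g^{a\bar b}\nabla_a\nabla_{\bar b}\phi$ at $x$ is $d\bar z^1\wedge\iota_{\bar c}\nabla_X\phi$. Differentiating (\ref{key}) therefore gives $d\bar z^1\wedge\phi\wedge\iota_{\bar c}\nabla_X\phi=0$ for every $c$. In invariant terms,
\begin{equation}\label{flat}
g(X,\cdot)\wedge\phi\wedge\iota_{\bar Z}\nabla_X\phi=0\quad\text{for all }X,Z\in T_x^{1,0}M.
\end{equation}

This holds for every polarization, and only the first factor depends on $g$. For $c\neq1$, the choice $H=2\operatorname{Re}(z^1\bar z^c)$ near $x$ changes that factor from $d\bar z^1$ to $d\bar z^1+t\,d\bar z^c$. So (\ref{flat}) gives
\[d\bar z^c\wedge\phi\wedge\iota_{\bar c}\nabla_X\phi=0\quad\text{for each }c.\]
Sum over $c$. Since $\sum_cd\bar z^c\wedge\iota_{\bar c}=2$ on $(0,2)$ forms, we obtain $\phi\wedge\nabla_X\phi=0$ for all $X$. The proposition follows from $\p_A\phi=\sum_adz^a\wedge\nabla_a\phi$.
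\end{proof}

By Propositions \ref{constraint} and \ref{vary}, every $E\in IS^1_{V,3}$ satisfies the hypothesis of the next result, which therefore completes the proof of Theorem \ref{thmA}.

\begin{proposition}\label{final}
If $E$ has a connection with $\phi^2=0$ and $\phi\wedge\p_A\phi=0$, then $\ch_p(E)\in(S_H^{p-1}\cap\bar S_H^{p-1})H^{2p}(M,\IQ)$ for all $p<7$.
\end{proposition}

\begin{proof}
Use the notation of Section \ref{leading}, and put $\eta=\p_A\phi$. Sorting $d_AF_A=0$ and $d_A^2\phi=[F_A,\phi]$ by type gives
\[\db_A\phi=0,\qquad\db_A\theta=-\eta,\qquad\db_A\eta=[\theta,\phi],\qquad\p_A\eta=[\zeta,\phi].\]
Apply $\p_A$ to $\phi^2=0$, and apply $\db_A$ and $\p_A$ to $\phi\eta=0$. We get
\begin{equation}\label{rel}
\eta\phi=0,\qquad\phi\theta\phi=0,\qquad\eta^2=-\phi\zeta\phi.
\end{equation}

Consider a word of length $p\leq6$ and weight $w\leq p-2$ with nonzero trace. Written around a circle, its $n$ letters $\phi$ leave $n$ gaps. Each gap has weight at least two, because $\phi^2=\phi\theta\phi=0$. Thus
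\[2n\leq w\leq p-2\leq4,\qquad\text{while}\qquad n\geq p-w\geq2.\]
This forces $n=2$, $w=4$ and $p=6$, so the word is one of the three rotations of $\theta^2\phi\theta^2\phi$. In particular the cases $p\leq5$ are proved.

For $p=6$, the Leibniz rule and the relations $\phi\eta=\eta\phi=\phi\theta\phi=0$ give
\[\db\tr(\theta^2\phi\theta\eta)=\tr(\theta^2\phi\theta^2\phi)-\tr(\eta\theta\phi\theta\eta).\]
The last trace vanishes by (\ref{rel}), since
\[\tr(\eta\theta\phi\theta\eta)=-\tr(\theta\phi\theta\eta^2)=\tr(\theta\,\phi\theta\phi\,\zeta\phi)=0.\]
As $\p\tr(\theta^2\phi\theta\eta)$ has weight five, the closed form
\[\tr F_A^6-3\,d\tr(\theta^2\phi\theta\eta)\]
has no component of weight less than five. It represents a nonzero multiple of $\ch_6(E)$, and the proof is complete.
\end{proof}

\end{document}
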